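# A short proof of geometric ergodicity for Langevin dynamics with a Lennard-Jones-like potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooke, Herzog, Mattingly, McKinley and Schmidler showed that a Langevin particle on the half-line, in a potential with a repulsive singularity, converges to equilibrium exponentially fast in total variation weighted by $e^{cH}$, for every $0<c<1/T$. We give a short, self-contained proof under weaker hypotheses. The Lyapunov function is $(2+\tanh(q-1)\tanh p)\,e^{cH}$. The minorization comes from shifting a single solution away from the singularity. The proof uses no hypoellipticity, support theorem or transition densities.

## 1. The theorem

Fix $\gamma,T>0$ and put $\sigma=\sqrt{2\gamma T}$. On $\mathbb H=(0,\infty)\times\mathbb R$, consider the process $X_t=(q_t,p_t)$ given by

$$
dq_t=p_t\,dt,\qquad dp_t=-U'(q_t)\,dt-\gamma p_t\,dt+\sigma\,dW_t. \tag{1}
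$$

We assume that $U:(0,\infty)\to[0,\infty)$ is smooth and that

$$
U(0+)=+\infty,\qquad U'(0+)=-\infty,\qquad U'(+\infty)=+\infty. \tag{A}
$$

The energy $H(q,p)=p^2/2+U(q)$ then has compact sublevel sets in $\mathbb H$, and $e^{-sH}$ is integrable for every $s>0$. Let $\mu_*$ be the probability measure proportional to $e^{-H/T}\,dq\,dp$. For a signed measure $m$, put

$$
\|m\|_c=\sup_{|\varphi|\le e^{cH}}\int\varphi\,dm=\int e^{cH}\,d|m|.
$$

**Theorem 1.** *Assume (A). Solutions of (1) stay in $\mathbb H$ for all time and define a Markov semigroup $P_t$. For every $c\in(0,1/T)$ there are $C,D>0$ such that*

$$
\|\mu_1P_t-\mu_2P_t\|_c\le Ce^{-Dt}\,\|\mu_1-\mu_2\|_c \tag{2}
$$

*for all $t\ge0$ and all probability measures $\mu_1,\mu_2$ with $\|\mu_i\|_c<\infty$. The measure $\mu_*$ is invariant, and every $\sigma$-finite invariant measure is a multiple of it.*

The main theorem of [1] (Theorem 3.1 there) concerns $U(q)=\sum_{j=1}^l a_jq^{\alpha_j}>0$, where $\alpha_1>\dots>\alpha_l$, $a_1,a_l>0$, $\alpha_1>2$ and $\alpha_l<0$. Such a potential satisfies (A), even if only $\alpha_1>1$. So Theorem 1 contains that theorem in full.

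### Previous proofs

The known proofs in weighted total variation apply Harris' theorem with a Lyapunov function $e^{cH+\psi}$.

* In [1], the corrector $\psi$ is glued from solutions of Poisson equations in six regions. Local times on the interfaces must then be controlled.
* Herzog and Mattingly [2] simplified this greatly and treated many particles. Their corrector is a cut-off multiple of $p\cdot\nabla U/|\nabla U|^2$. They assume $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$ as $U\to\infty$.
* Lu and Mattingly [3] treated Coulomb gases with at least quadratic confinement. Their two-body corrector is a combination of $p\cdot q$ and $p\cdot q/|q|$ with suitably chosen coefficients. It is the simplest earlier construction I know.

All three obtain the minorization from Hörmander's theorem and a control argument or support theorem. Recent work on related models follows the same route [4, 5]. Hypocoercive methods give convergence in $L^2$ or $H^1$ type norms instead [6–9].

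The three correctors above are unbounded, so Harris' theorem gives contraction in a norm that is not equivalent to $\|\cdot\|_c$. Accordingly, [2] and [3] state their results for weights $e^{cH(1+o(1))}$. Deducing (2), with the same $c$ on both sides, takes a further argument.

### What is new

1. **A bounded corrector (Lemma 2).** It does not depend on $U$, $\gamma$, $T$ or $c$, and it has no cutoff or coefficient to tune. It needs no condition on $U''$ and no quadratic growth. It gives the weight $e^{cH}$ directly.
2. **A one-step minorization (Lemma 3).** One change of measure makes any compact set small. This replaces hypoelliptic regularity, controllability, and the argument that joins them.

Several ingredients are borrowed.

* Cross terms in $p$ and $q$ go back to [10–12], and Wu [12] uses bounded vector fields in the position variable. Here the momentum is saturated too.
* Bounded multiplicative corrections appear for the bouncy particle sampler in [13].
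* The cubic shift in Lemma 3 was used by Guillin and Wang [14] for derivative formulas and Harnack inequalities on the whole space. Here the reference point is chosen so that the shift has a sign, and the Girsanov density is bounded pathwise.
* Section 4 is the argument of Hairer and Mattingly [15], written out for completeness.

Sections 2–5 are the whole proof. They use only textbook stochastic calculus: local well-posedness and the Markov property for SDEs, Itô's formula, and Girsanov's theorem for a bounded drift. To identify $\mu_*$ we also use Kolmogorov's backward equation for coefficients with bounded derivatives. Section 6 extends the proof to many particles and is not needed for Theorem 1.

## 2. The Lyapunov function

The generator of (1) is $L=p\,\partial_q-(U'+\gamma p)\,\partial_p+\gamma T\,\partial_p^2$. Fix $c\in(0,1/T)$ and put

$$
V=f\,e^{cH},\qquad f(q,p)=2+\tanh(q-1)\tanh p.
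$$

Thus $1\le e^{cH}\le V\le 3e^{cH}$.

**Lemma 2.** *Solutions of (1) are global, and there is $b>0$ such that $P_tV\le e^{-t}V+b$ for all $t\ge0$.*

*Proof.* Let $\kappa=c\gamma(1-cT)>0$. Since $LH=\gamma T-\gamma p^2$, the product rule gives

$$
e^{-cH}LV=(c\gamma T-\kappa p^2)f-U'f_p+pf_q+\gamma(2cT-1)\,pf_p+\gamma Tf_{pp}. \tag{3}
$$

We have $1\le f\le3$ and $|f_q|,|f_p|,|f_{pp}|\le1$. Hence

$$
e^{-cH}LV\le-\kappa p^2-\frac{U'(q)\tanh(q-1)}{\cosh^2p}+(1+\gamma)|p|+\gamma T(1+3c).
$$

By (A), $U'(q)\tanh(q-1)$ tends to $+\infty$ as $q\to0$ and as $q\to\infty$. In particular it is bounded below. So the right side is at most $-3$ for all large $|p|$, uniformly in $q$. For the remaining bounded range of $p$, it is at most $-3$ when $q$ lies outside a compact subinterval of $(0,\infty)$.

Thus $LV\le-V$ outside a compact set, and $LV\le-V+b$ everywhere for some $b>0$.

Let $\tau_n=\inf\{t:H(X_t)\ge n\}$. Itô's formula gives

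$$
\mathbb E_x\big[e^{t\wedge\tau_n}V(X_{t\wedge\tau_n})\big]\le V(x)+be^t.
$$

Hence $\mathbb P_x(\tau_n\le t)\le e^{-cn}(V(x)+be^t)\to0$, so the solution is global. Fatou's lemma gives the stated bound. ∎

## 3. The minorization

**Lemma 3.** *For every compact $K\subset\mathbb H$ there is a nonzero positive measure $\nu$ such that $P_1(x,\cdot)\ge\nu$ for all $x\in K$.*

*Proof.* Choose $z=(q_*,p_*)\in\mathbb H$ such that $q\ge q_*$ and $p\ge p_*$ for all $(q,p)\in K$. Let $Z_t=(Q_t,\dot Q_t)$ be the solution of (1) started at $z$. By continuity of paths we can fix $n$ so large that

$$
\tau=\inf\{t:H(Z_t)+|W_t|\ge n\}
$$

satisfies $\mathbb P(\tau>1)>0$.

For $x=(q,p)\in K$ and $0\le t\le1$, put

$$
h(t)=(1-t)^2\big[(q-q_*)(1+2t)+(p-p_*)t\big],\qquad Y_t=Z_t+(h(t),\dot h(t)).
$$

Then $Y_0=x$ and $Y_1=Z_1$. Since $h\ge0$, the shift moves the path away from the singularity, and $Y$ stays in $\mathbb H$. By substitution, $Y$ solves (1) with $dW_t$ replaced by $dW_t+u_t\,dt$, where

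$$
\sigma u=\ddot h+\gamma\dot h+U'(Q+h)-U'(Q).
$$

The process $u$ is adapted, and it has $C^1$ paths because $Q$ does. Up to time $\tau\wedge1$, both $Q$ and $Q+h$ lie in a fixed compact subinterval of $(0,\infty)$, and $|\dot Q|\le\sqrt{2n}$. Therefore $|u|,|\dot u|\le M$ on $[0,\tau\wedge1]$, for a deterministic $M$ independent of $x\in K$.

By Girsanov's theorem, $\widetilde W_t=W_t+\int_0^{t\wedge\tau}u_s\,ds$ is a Brownian motion on $[0,1]$ under the probability measure $R\,d\mathbb P$, where

$$
R=\exp\Big(-\int_0^{\tau\wedge1}u_t\,dW_t-\frac12\int_0^{\tau\wedge1}u_t^2\,dt\Big).
$$

By pathwise uniqueness, the solution of (1) started at $x$ and driven by $\widetilde W$ equals $Y$ up to time $\tau\wedge1$. On $\{\tau>1\}$ it therefore ends at $Z_1$. On the same event, integration by parts gives

$$
\Big|\int_0^1u_t\,dW_t\Big|=\Big|u_1W_1-\int_0^1\dot u_tW_t\,dt\Big|\le2Mn.
$$

Consequently, for every Borel set $A$,

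$$
P_1(x,A)\ge\mathbb E\big[R;\ \tau>1,\ Z_1\in A\big]\ge e^{-2Mn-M^2/2}\;\mathbb P(\tau>1,\ Z_1\in A).
$$

The right side is a nonzero measure in $A$ that does not depend on $x$. ∎

## 4. Proof of (2)

Apply Lemma 3 to the compact set $K=\{V\le16b\}$, and let $\delta=\nu(\mathbb H)\in(0,1]$. Write $\mu(g)=\int g\,d\mu$.

Let $m$ be a signed measure with $m(\mathbb H)=0$ and $\|m\|_c<\infty$, with Jordan decomposition $m=m^+-m^-$. Lemma 2 gives

$$
|mP_1|(V)\le\tfrac12|m|(V)+b\,|m|(1). \tag{4}
$$

Both $m^+$ and $m^-$ have mass $\frac12|m|(1)$. By Markov's inequality,

$$
m^\pm(K)\ge a:=\tfrac12|m|(1)-\frac{|m|(V)}{16b}.
$$

So the two measures $m^\pm P_1-a\nu$ are nonnegative, whatever the sign of $a$. Their difference is $mP_1$. Adding their masses gives

$$
|mP_1|(1)\le|m|(1)-2a\delta=(1-\delta)|m|(1)+\frac{\delta}{8b}|m|(V). \tag{5}
$$

Put $\mathcal N(m)=\delta|m|(V)+2b|m|(1)$. By (4) and (5),

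$$
\mathcal N(mP_1)\le\tfrac34\,\delta|m|(V)+\big(1-\tfrac\delta2\big)\,2b|m|(1)\le\big(1-\tfrac\delta4\big)\mathcal N(m).
$$

Since $1\le e^{cH}\le V\le3e^{cH}$, we have $\delta\|m\|_c\le\mathcal N(m)\le(3+2b)\|m\|_c$. Lemma 2 also gives $\|mP_s\|_c\le(3+b)\|m\|_c$ for all $s\ge0$. Iterating, we obtain

$$
\|mP_t\|_c\le\frac{(3+b)(3+2b)}{\delta}\Big(1-\frac\delta4\Big)^{\lfloor t\rfloor}\|m\|_c.
$$

Taking $m=\mu_1-\mu_2$ proves (2). ∎

## 5. The invariant measure

Invariance of $\mu_*$ is standard, but we check that the singularity causes no trouble. With $\rho=e^{-H/T}$, the expression

$$
\rho\,Lv=\partial_q(p\rho v)-\partial_p(U'\rho v)+\gamma T\,\partial_p(\rho\,\partial_pv) \tag{6}
$$

is a divergence.

Choose $U_n\in C^\infty(\mathbb R)$ equal to $U$ on $\{U\le n\}$ and to $q^2$ for large $|q|$. Define $L_n$, $P^n_t$ and $\rho_n$ on $\mathbb R^2$ accordingly, and let $0\le\varphi\in C_c^\infty(\mathbb H)$.

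All derivatives of the new drift are bounded. Hence $v=P^n_t\varphi$ solves $\partial_tv=L_nv$ and has bounded space derivatives, locally uniformly in $t$. By (6) for $U_n$, the integral $\int v\rho_n$ is constant in time.

The two dynamics agree before $\tau_n$. So for large $n$,

$$
\int_{\mathbb H}\mathbb E_x[\varphi(X_t);\,t<\tau_n]\,\rho(x)\,dx\le\int_{\mathbb R^2}(P^n_t\varphi)\,\rho_n=\int_{\mathbb H}\varphi\rho.
$$

Letting $n\to\infty$ gives $\mu_*P_t\le\mu_*$. Both are probability measures, so they are equal.

Since $\|\mu_*\|_c<\infty$, estimate (2) shows that $P_t(x,\cdot)\to\mu_*$ exponentially fast for every $x$. If $\pi$ is $\sigma$-finite and invariant, Fatou's lemma gives

$$
\pi(A)=\liminf_{t\to\infty}\int P_t(x,A)\,\pi(dx)\ge\pi(\mathbb H)\,\mu_*(A)
$$

for every Borel set $A$. Choosing $A$ with $\pi(A)<\infty$ and $\mu_*(A)>0$ shows that $\pi$ is finite. The two sides have the same total mass, so $\pi=\pi(\mathbb H)\mu_*$. This completes the proof of Theorem 1. ∎

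## 6. Complement: many particles

The simplification is not special to one dimension.

**Theorem 4.** *Let $O\subset\mathbb R^d$ be open and connected. Let $U:O\to[0,\infty)$ be smooth, with compact sublevel sets and with $e^{-sU}$ integrable for all $s>0$. Suppose there are a bounded smooth field $\xi:O\to\mathbb R^d$ and a constant $\Lambda>0$ such that*

$$
p\cdot\nabla\xi(q)\,p\le\Lambda|p|^2\quad\text{for all }q,p,\qquad\quad \xi\cdot\nabla U\to\infty\quad\text{as }U\to\infty.
$$

*Then the conclusions of Theorem 1 hold for (1) on $O\times\mathbb R^d$, with $\nabla U$ in place of $U'$.*

*Proof.* Sections 4 and 5 apply with only notational changes, so it suffices to prove the two lemmas.

*Lemma 2.* Rescale $\xi$ so that $|\xi|\le1$ and $\Lambda\le\kappa/2$, and take $f=2+\tanh(p\cdot\xi)$. Identity (3) holds with $c\gamma Td$ in place of $c\gamma T$. It gives

$$
e^{-cH}LV\le-\frac\kappa2|p|^2-\frac{\xi\cdot\nabla U}{\cosh^2(p\cdot\xi)}+\gamma|p|+\gamma T(1+3cd),
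$$

and the rest of the proof is unchanged.

*Lemma 3.* Fix $z=(q_*,0)$ with $q_*\in O$. Cover the projection of $K$ to $O$ by finitely many closed balls in $O$, and join their centres to $q_*$ by polygonal paths in $O$. From a point $q$ in one of the balls, go straight to its centre and then follow the chosen path. Parametrize so as to come smoothly to rest at each vertex. This gives paths $\eta_q:[0,1]\to O$ from $q$ to $q_*$, with zero velocity at both ends. They are uniformly bounded in $C^3$ and lie in one compact set $K'\subset O$.

Choose $r>0$ so that the closed $2r$-neighbourhood of $K'$ lies in $O$. Let $\tau=\inf\{t:|Z_t-z|+|W_t|\ge r\}$. Choose $s\in(0,1]$ with $\mathbb P(\tau>s)>0$ and $s|p|\le r$ on $K$. On $[0,s]$ use the shift

$$
h(t)=\eta_q(t/s)-q_*+t(1-t/s)^2p.
$$

Then $Y_0=x$ and $Y_s=Z_s$. Both $Q$ and $Q+h$ stay within $2r$ of $K'$ up to time $\tau\wedge s$. The Girsanov argument of Lemma 3 now gives $P_s(x,\cdot)\ge\nu\ne0$ for $x\in K$. Hence $P_1(x,\cdot)\ge\nu P_{1-s}$. ∎

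**Example.** Take $N$ distinct particles in $\mathbb R^k$, ordered if $k=1$, and put

$$
U=\sum_i\Phi(|q_i|)+\sum_{i<j}\phi(r_{ij}),\qquad r_{ij}=|q_i-q_j|.
$$

Assume that $x\mapsto\Phi(|x|)$ is smooth and $\Phi'(+\infty)=+\infty$. Assume that $\phi$ is smooth on $(0,\infty)$, that $\phi(0+)=+\infty$ and $\phi'(0+)=-\infty$, and that $\phi'$ is bounded on $[1,\infty)$. This includes Lennard-Jones, Coulomb and logarithmic interactions.

Since $\Phi$ is superlinear and $\phi(r)\ge-\mathrm{const}\cdot(1+r)$, the conditions on $U$ in Theorem 4 hold after adding a constant. With $e_{ij}=(q_i-q_j)/r_{ij}$, take the following bounded version of the field of [3]:

$$
\xi_i=\frac{Nq_i}{\sqrt{1+|q_i|^2}}-\sum_{j\ne i}e_{ij}.
$$

It is the gradient of $N\sum_i\sqrt{1+|q_i|^2}-\sum_{i<j}r_{ij}$. Each $r_{ij}$ is convex, so $\Lambda=N$ works. Moreover,

$$
\xi\cdot\nabla U=\sum_i\Phi'(|q_i|)\,\frac{q_i\cdot\xi_i}{|q_i|}+\sum_{i<j}\phi'(r_{ij})\,e_{ij}\cdot(\xi_i-\xi_j),
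$$

where a term of the first sum is zero if $q_i=0$.

For large $|q_i|$ we have $q_i\cdot\xi_i/|q_i|\ge\frac12$. Monotonicity of the map $x\mapsto x/|x|$ gives $e_{ij}\cdot(e_{il}-e_{jl})\ge0$ for $l\ne i,j$, and hence $e_{ij}\cdot(\xi_i-\xi_j)\le Nr_{ij}-2$.

So every term in the two sums is bounded below. A term of the first sum tends to $+\infty$ as $|q_i|\to\infty$, and a term of the second as $r_{ij}\to0$, uniformly in the other variables. Thus $\xi\cdot\nabla U\to\infty$ as $U\to\infty$, and (2) holds for these systems with the exact weight $e^{cH}$.
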